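\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The second degree bound in the real Jacobian conjecture]{A counterexample of degrees $7$ and $11$ to the real Jacobian conjecture, and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-injective polynomial map $F=(p,q):\R^2\to\R^2$ whose Jacobian determinant has no zeros. Braun, Fernandes, Gwo\'zdziewicz and Or\'efice-Okamoto showed that both components have degree at least $7$, and gave an example of degrees $7$ and $29$. We construct an example of degrees $7$ and $11$, and we prove that $11$ is the least possible degree of $q$ when $\deg p=7$. More generally, the least possible value of $\deg p+\deg q$ is $18$ and that of $\deg p\cdot\deg q$ is $77$. The least possible value of $\max(\deg p,\deg q)$ is $10$ or $11$.
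\end{abstract}

\maketitle

\section*{Introduction}
Write $JF=J(p,q)=p_xq_y-p_yq_x$ for the Jacobian determinant of a polynomial map $F=(p,q):\R^2\to\R^2$. By a \emph{counterexample} (to the real Jacobian conjecture) we mean a non-injective $F$ such that
\begin{equation}\label{jac}
JF(x,y)\neq0\quad\text{for all }(x,y)\in\R^2 .
\end{equation}
The first counterexamples are due to Pinchuk \cite{P}, and the smallest of them have degrees $(10,25)$. Fernandes \cite{F} reached $(10,15)$, and Braun and Fernandes \cite{BF} reached $(9,15)$.

Braun, Fernandes, Gwo\'zdziewicz and Or\'efice-Okamoto \cite{BFGO} recently determined the least degree of one component. They proved that \eqref{jac} implies injectivity if $\deg p\le6$, extending the case $\deg p\le 5$ of \cite{BFOO}, and they found a counterexample of degrees $(7,29)$. This leaves the question of how small the other component can be. Kowalczyk \cite{K} showed that if $\deg p=7$, then $\deg q$ cannot be both even and prime to $7$.

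We prove that the least degree of $q$ in a counterexample with $\deg p=7$ is $11$, and that every counterexample satisfies the sharp inequalities
$$
\deg p+\deg q\ge18,\qquad \deg p\cdot\deg q\ge77 .
$$
Corollary~\ref{cmain} gives the lower bounds, and Theorem~\ref{example} gives a counterexample of degrees $(7,11)$. We do not quite determine the least value of $\max(\deg p,\deg q)$. It is $11$ unless there is a counterexample of degrees $(8,10)$ or $(10,10)$, and these two cases remain open.

Section~\ref{ends} describes the \emph{ends} of $F$, the places at infinity where $F$ stays bounded. They are a real version of the dicritical series of Nguyen Van Chau \cite{Ch}, and they come in pairs. In Section~\ref{cand} we restrict the ends of a map of low degree, using sign arguments on Newton polygons of the kind found in \cite{G}. In Section~\ref{euler} we turn S\c{e}kalski's formula, which is also a main tool of \cite{BFGO}, into a formula for the number of preimages of a point. The lower bounds follow in Section~\ref{mr}. Section~\ref{ex} contains the example and can be read on its own. As in Pinchuk's construction, the Jacobian determinant is a sum of squares.

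\section{Ends: the Puiseux series technique}\label{ends}
Until the end of Section~\ref{mr}, $F=(p,q)$ is a polynomial map with $JF>0$, and $d=\max(\deg p,\deg q)$. After a linear change of $(x,y)$, the monomial $y^d$ occurs in $p$ or in $q$.

\subsection{Ends}
Our Puiseux series are in decreasing powers of $r\to+\infty$, and the degree of a series is its largest exponent. A half-branch at infinity of a real curve, with non-vertical direction, has the form $x=\eps r$, $y=\psi(r)$, where $\eps=\pm1$ and $\psi$ is a real series.

\begin{definition}
An \emph{end} is a triple $e=(\eps,\varphi,\theta)$, where $\eps=\pm1$, $\theta\in\mathbb Q$ and $\varphi$ is a finite real Puiseux series with exponents greater than $-\theta$, such that
$$
\gamma_e(\xi)=\lim_{r\to+\infty}F\big(\eps r,\ \varphi(r)+\eps\xi r^{-\theta}\big)
$$
exists for all $\xi$ and is not constant. Then $\gamma_e$ is a polynomial map, and its degree $K_e$ is the \emph{degree} of $e$. A series, considered over $x=\eps r$, \emph{belongs to $e$ at $\xi$} if it equals $\varphi+\eps\xi r^{-\theta}$ up to lower terms.
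\end{definition}

Suppose that $F$ is bounded along a half-branch $\psi$. Expand $F(\eps r,\psi+\eta)=\sum F_k(r)\eta^k$. Then $\psi$ belongs to exactly one end: we must take $\theta=\max_{k\ge1}(\deg F_k)/k$, and $\varphi$ is the corresponding truncation of $\psi$. The term $k=d$ shows that $\theta\geq0$. If $\psi$ belongs to $e$ at $\xi$, then $F\to\gamma_e(\xi)$ along $\psi$.

We identify an affine function $h$ on the target with the polynomial $h\circ F$, and we put $h_e=h\circ\gamma_e$. Suppose that $h_e$ is not constant. Factoring $h(\eps r,y)$ into its Puiseux roots, we see that
\begin{equation}\label{mult}
\#\{\text{roots of $h$ belonging to $e$ at $\xi$}\}=\operatorname{ord}_\xi h_e\qquad(\xi\in\mathbb C).
\end{equation}
In particular there are finitely many ends. The real roots of $h$ are simple, because $h$ is a submersion.

\subsection{Pairs of ends}
Let $\beta$ be the least common denominator of the exponents of $\varphi$, and write $\varphi(r)=\Phi(r^{1/\beta})$. Then $F(\eps s^\beta,\Phi(s)+\eta)$ is a polynomial in $s^{\pm1}$ and $\eta$. The end $e$ corresponds to $s\to+\infty$. Letting $s\to-\infty$ we get a second end $e'\ne e$ with the same $\theta$ and $\beta$, and with $\eps'=(-1)^\beta\eps$. If $\gamma_e(\xi)=\sum c_k\xi^k$, then
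\begin{equation}\label{twin}
c_k=0\ \text{ unless }k\beta\theta\in\Z,\qquad\text{and}\qquad
\gamma_{e'}(\xi)=\sum(-1)^{k\beta(\theta+1)}c_k\xi^k .
\end{equation}
We call $E=\{e,e'\}$ a \emph{pair}. Its two ends have the same degree $K$ and the same point on the line at infinity. If $\beta=1$, they have opposite directions. If $K=3$, then \eqref{twin} gives $\gamma_{e'}(\xi)=\gamma_e(\pm\xi)$ with the sign $(-1)^{3\beta(\theta+1)}$. We call $E$ \emph{even} or \emph{odd} according as this sign is $+$ or $-$.

\subsection{Generic coordinates in the target}
After a linear change of the target with positive determinant, we write $F=(f,g)$, where $f$ avoids finitely many directions in the span of $p$ and $q$. We may thus assume the following.
\begin{itemize}
\item[(G1)] Every monomial of $p$ or $q$ occurs in $f$, and $\deg f_e=K_e$ for every end $e$.
\item[(G2)] The number $2\nu$ of half-branches of $f=c$ along which $g$ is unbounded does not depend on $c\in\R$.
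\end{itemize}
For (G2), blow up points at infinity until $F$ becomes a morphism to $\mathbb P^2$. The lines $f=c$ all cross the line at infinity at the same point. If this point is generic, it has finitely many preimages, and near each of them the morphism has the form $(u,v)\mapsto(u,v^m)$, the line at infinity being $v=0$. So each line pulls back to one smooth branch through each preimage, and $\nu$ is the number of real preimages.

The \emph{roots of a pair} are the $\beta K$ roots of $f(x,y)$ of the form $\Phi(s)+O(x^{-\theta})$, where $s$ runs over the solutions of $s^\beta=\eps x$. Different pairs have no root in common. Indeed, a root determines $\theta$ and its own truncation, and by the minimality of $\beta$, a Laurent polynomial $\Phi(\zeta s)$ with $\zeta^\beta=\pm1$ is real only for $\zeta=\pm1$. Each of the $\nu$ branches in (G2) gives a further root. Hence
\begin{equation}\label{mass}
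d\ \ge\ \nu+\sum_E\beta_EK_E .
\end{equation}

\section{Candidates for ends of degree at least three}\label{cand}
In this section we assume
\begin{itemize}
\item[(H)] either $d\le9$, or $d=10$ and the highest homogeneous part of $f$ is a constant multiple of a power of a linear form.
\end{itemize}

Fix an end $e$. Changing the sign of $x$, we may take $\eps=1$. Let $y_1,\dots,y_d$ be the roots of $f$, and let $Y=\varphi(x)+\xi x^{-\theta}$ with $\xi$ generic. Give $y_j$ the \emph{weight} $1-\deg(Y-y_j)\ge0$. Since $f(x,Y)$ has degree $0$,
\begin{equation}\label{weights}
\text{the weights add up to }d .
\end{equation}
A root has positive weight if and only if it has the same point at infinity as $e$. The $K$ roots belonging to $e$ have weight $1+\theta$.

\begin{lemma}\label{sizes}
Assume \textup{(H)} and $K\ge3$. Then $K=3$. If moreover $\beta=1$, then one of the following holds:
\begin{itemize}
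\item[(i)] $\theta=4/3$, and some root not belonging to $e$ has weight at least $2$;
\item[(ii)] $\theta=5/3$ and $d=10$;
\item[(iii)] $\theta=2$.
\end{itemize}
\end{lemma}
\begin{proof}
A substitution $y\mapsto y+\lambda x+\mu$ removes the exponents $1$ and $0$ from $\varphi$. As there are finitely many ends, we may assume (G1) in these coordinates too. No half-branch of a line or of a parabola belongs to $e$, since $F$ would be constant on that curve.

If $\beta\ge3$, then $K=3$ by \eqref{mass}. Let $\beta=2$, and let $\kappa$ be the largest non-integer exponent of $\varphi$. The $K$ conjugate roots have weight $1-\kappa$, so $d\ge K(2+\theta-\kappa)$. If $\kappa\le-1/2$, then $\theta>1/2$. If $\kappa=1/2$, then $\theta>1$: otherwise $\varphi=ax^{1/2}+bx^{-1/2}$, and a half-branch of $y^2=a^2x+2ab$ belongs to $e$. In both cases $d>5K/2$, so $K=3$.

Let $\beta=1$. As $\varphi\ne0$, we have $\theta>1$. The number $K(1+\theta)$ is an integer by \eqref{twin}. It is at most $9$ by \eqref{weights}, because for $d=10$ all roots have positive weight. So $(K,\theta)$ is one of
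$$
(3,4/3),\quad(3,5/3),\quad(4,5/4),\quad(3,2).
$$
We examine the first three cases, in which $\varphi=a/x$ with $a\neq0$.

Put $t=xy-a$, and write polynomials in terms of $x^{\pm1}$ and $t$. If $x^it^l$ occurs in a polynomial, then the polynomial has degree at least $i+2l$. Along $e$ we have $t=\xi x^{1-\theta}$. Hence every $x^it^l$ occurring in $f$ has $i\le l(\theta-1)$, and $x^{K(\theta-1)}t^K$ does occur. A larger power of $x$ would force $d\ge13$. So the leading term of $f$ in $x$ is $x^iQ(t)$, where
$$
i=K(\theta-1),\qquad \operatorname{ord}_0Q=K .
$$
By \eqref{twin}, $\gamma_e=c_0+c_K\xi^K$, so $h_e=0$ for some nonconstant affine function $h$. Let $x^jP(t)$ be the leading term of $h$, and let $k=\operatorname{ord}_0P$. Then $j<k(\theta-1)$, that is, $ik-jK>0$. Therefore $iQP'-jQ'P\neq0$, and the leading term of $J(f,h)$ is
$$
x^{i+j}(iQP'-jQ'P).
$$
Now $J(f,h)$ is a nonzero constant multiple of $JF$. Letting $x\to\pm\infty$ with $t$ fixed, we find that $i+j$ is even and that $iQP'-jQ'P$ does not change sign.

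If $j<0$, then $P(-a)=0$, since $h(x,0)$ is a polynomial. So $PQ$ has at least two real zeros. Between consecutive ones, the logarithmic derivative $(iQP'-jQ'P)/(PQ)$ of $P^iQ^{-j}$ changes sign, a contradiction.

If $j=0$, then $i=2$ and $\theta=5/3$. For $d\le9$, $Q$ would be a multiple of $t^3$ by a constant. Then $f(x,0)$ would be quadratic and $h(x,0)$ constant, and $J(f,h)$ would have a zero. So $d=10$.

If $j\ge1$, we use $d\ge j+2k$ and $k>j/(\theta-1)$. For $\theta=5/4$ we get $d\ge11$, which is excluded. For $\theta=5/3$ we get $j\ge2$, $k\ge4$ and $d=10$. For $\theta=4/3$ we get $j=1$ and $k\ge4$, so $\deg Q\ge4$ by (G1). Then $f$ has at least four roots of the form $O(1/x)$. They have weight at least $2$, and only three of them belong to $e$.
\end{proof}

\begin{lemma}\label{points}
Assume \textup{(H)}. Then different pairs of degree $3$ have different points at infinity.
\end{lemma}
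\begin{proof}
Suppose that two such pairs share their point at infinity. By \eqref{mass}, we may assume that the first has $\beta=1$ and the second has $\beta\le2$. Take weights with respect to the first. The second pair has three roots of weight at least $1$, or six roots of weight at least $1/2$. So $d\ge3(1+\theta)+3\ge10$, and equality must hold throughout. Thus $\theta=4/3$, and every root outside the first pair has weight at most $1$. This contradicts Lemma~\ref{sizes}(i).
\end{proof}

\section{The Euler integral for counting preimages}\label{euler}
In this section we assume that every end has degree at most $3$.

\subsection{Leaves}
A \emph{leaf} is a connected component of a fiber of $f$. The function $g$ is strictly monotone on each leaf, and we orient the leaf so that $g$ increases. Thus each leaf has an \emph{initial} and a \emph{terminal} half-branch.

In an end $e$, the coordinates $(r,\xi)$ are positively oriented, so along a leaf $dg/dr$ has the sign of $-\partial f/\partial\xi$. Hence a half-branch is initial if and only if $\partial f/\partial\xi>0$ on it. This gives the following rule, which does not use the genericity of $f$.
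\begin{itemize}
\item[(R)] The half-branches of a fiber that belong to $e$ are alternately initial and terminal. Among those at $\xi$, the number of initial ones minus the number of terminal ones is $1$, $-1$ or $0$, according as $f_e$ increases, decreases or has an extremum at $\xi$.
\end{itemize}

Let $\rho_e(\xi)$ be the number of half-branches of $f=f_e(\xi)$ that belong to $e$ at $\xi\in\R$. By \eqref{mult}, it is at most the multiplicity of $\xi$ as a root of $f_e-f_e(\xi)$, and it has the same parity. We put
$$
\sigma_e=-1+\sum_{\xi\in\R}\big(\rho_e(\xi)-1\big).
$$
Then $-K_e\le\sigma_e\le K_e-2$ and $\sigma_e\equiv K_e\pmod 2$.

\begin{lemma}\label{local}
The following holds for generic $f$. If $\gamma_e(\R)$ is not contained in a line, then every real critical point $\xi_0$ of $f_e$ is nondegenerate. Moreover $\rho_e(\xi_0)=2$ if $f_e''(\xi_0)g_e'(\xi_0)>0$, and $\rho_e(\xi_0)=0$ if $f_e''(\xi_0)g_e'(\xi_0)<0$.
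\end{lemma}
\begin{proof}
The polynomial $\det(\gamma_e',\gamma_e'')$ is not zero, and $\gamma_e'$, $\gamma_e''$ have no common zero because $K_e\le3$. This gives the first assertion.

Let $H=0$ be an irreducible equation of the curve $\gamma_e$. Then $H\circ F=r^{-m}(u(\xi)+o(1))$ for some $m>0$ and some nonzero polynomial $u$. Suppose that $g_e'(\xi_0)\ne0$. For generic $f$ we have $u(\xi_0)\ne0$, and $\gamma_e(\xi_0)$ is a smooth point of $H=0$. Near it the curve is a graph $f=\chi(g)$, and
$$
X:=f-\chi(g)=r^{-m}U,
$$
where $U$ is analytic in $(r^{-1/N},\xi)$ for some $N$, and nonzero at $(0,\xi_0)$. The inequality
$$
0<X_rg_\xi-X_\xi g_r=-mr^{-m-1}\big(Ug_e'+o(1)\big)
$$
shows that $U$ has the sign of $-g_e'(\xi_0)$. The fiber is given by $\chi(g)-f_e(\xi_0)=-r^{-m}U$. For large $r$ this has two solutions $\xi$ near $\xi_0$ if $-U$ has the sign of $f_e''(\xi_0)$, and none otherwise.
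\end{proof}

\subsection{The counting formula}
Let $z=(c,c')\in\R^2$. Give a half-branch of $f=c$ the sign $+1$ if it is initial and $\lim g<c'$ along it, or if it is terminal and $\lim g>c'$. Otherwise give it the sign $-1$. Let $s_e(z)$ be the sum of the signs of the half-branches belonging to $e$, and define the integer
$$
w_e(z)=\tfrac12\big(\sigma_e+s_e(z)\big).
$$

\begin{lemma}\label{count}
We have $\nu=1+\frac12\sum_e\sigma_e$, and $\#F^{-1}(z)=1+\sum_ew_e(z)$ for every $z\in\R^2$.
\end{lemma}
\begin{proof}
Let $N(c)$ be the number of leaves of $f=c$. S\c{e}kalski's formula \cite{S}, in the form given in \cite[Section 2.6]{BFGO}, states that $\int_\R N\,d\chi=-1$ for every polynomial submersion $f$. In this Euler integral a point has measure $1$ and an open interval has measure $-1$. Counting half-branches gives
$$
2N(c)=2\nu+\sum_e\ \sum_{f_e(\xi)=c}\rho_e(\xi).
$$
The integral of the inner sum is $\int_\R\rho_e\,d\chi=\sigma_e$. So $-2=-2\nu+\sum\sigma_e$.

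The two signs of a leaf add up to $2$ if the leaf contains a preimage of $z$, and to $0$ otherwise. The half-branches on which $g$ is unbounded have sign $+1$. Hence $2\,\#F^{-1}(z)=2\nu+\sum s_e(z)$.
\end{proof}

\subsection{Active pairs}
When studying one end or one pair we may replace $g$ by $g-\lambda f$, and $(f,g)$ by $(-f,-g)$. These changes of coordinates affect neither $\rho_e$ nor the signs. So we may assume that $\deg g_e<K_e$. Then $\gamma_e(\R)$ lies in a line if and only if $g_e$ is constant.

If $f_e$ is a cubic with two real critical points, we may also assume that $f_e=\xi^3-3\xi$, after increasing affine changes of $\xi$ and $f$. Three real roots $\xi_1<\xi_2<\xi_3$ of $f_e=c$ then lie in $(-2,2)$ and have sum zero. Their half-branches are initial, terminal and initial, in this order.

\begin{lemma}\label{small}
If $w_e(z)>0$ for some $z$, then $K_e=3$ and $\sigma_e=1$.
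\end{lemma}
\begin{proof}
Since $s_e\le K_e$, only two cases have to be excluded.

Let $K_e=2$, $\sigma_e=0$ and $s_e(z)=2$. Then the limit of $g$ on the initial half-branch is less than its limit on the terminal one. So $g_e$ has degree $1$ and $f_e''g_e'<0$. Lemma~\ref{local} gives $\sigma_e=-2$, a contradiction.

Let $K_e=3$, $\sigma_e=-1$ and $s_e(z)=3$. Then consecutive half-branches have different limits. So $f_e=c$ has three distinct real roots, and $g_e(\xi_1)<g_e(\xi_2)>g_e(\xi_3)$. Hence $g_e$ is a concave quadratic. Its vertex lies between $(\xi_1+\xi_2)/2=-\xi_3/2>-1$ and $(\xi_2+\xi_3)/2=-\xi_1/2<1$. Thus $f_e''g_e'<0$ at $\pm1$, and $\sigma_e=-3$, again a contradiction.
\end{proof}

For a pair $E=\{e,e'\}$ put $W_E=w_e+w_{e'}$. We call $E$ \emph{active} if $W_E$ takes a positive value. An active pair has degree $3$.

\begin{lemma}\label{active}
Let $E=\{e,e'\}$ be active. Then $\sigma_e+\sigma_{e'}\ge0$, and there is a point $\alpha$ with $W_E(\alpha)\le-2$. If $E$ is odd, then in addition:
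\begin{itemize}
\item[(i)] $\sigma_e=\sigma_{e'}=1$, the set $\gamma_e(\R)$ is a line $\ell$, and $W_E\le0$ on $\ell$;
\item[(ii)] $\alpha$ can be chosen on $\ell$ so that the preimage of any other line through $\alpha$ has three half-branches in $e$ and three in $e'$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{small} we may assume that $\sigma_e=1$. If $E$ is odd, then (R) shows that the signs at $\xi$ in $e$ and at $-\xi$ in $e'$ have sum at most $0$. In that case $s_e+s_{e'}\le0$, and so $\sigma_{e'}=1$ as well.

\smallskip\noindent
\emph{Case 1: $\gamma_e(\R)$ is a line $\ell$.} All half-branches of a fiber that belong to $E$ have the same limit point. So $s_e=\pm1$ off $\ell$, while on $\ell$ the number $-s_e\geq1$ counts the half-branches in $e$. The same holds for $e'$. It follows that $W_E\le0$ on $\ell$ and that $\sigma_e+\sigma_{e'}\ge0$.

Since $\sigma_e=1$, there is $\alpha\in\ell$ such that $f_e=f(\alpha)$ has three distinct real roots or a triple root. In the first situation $s_e(\alpha)=-3$. In the second, $s_e(\alpha)=-\sigma_e-2$. The same holds for $e'$, so $W_E(\alpha)\le-2$.

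For (ii), recall that $g$ is constant on $\ell$. Any other line through $\alpha$ is given by $h=f-f(\alpha)+\mu(g-g(\alpha))=0$, and $h_e=f_e-f(\alpha)$. Three distinct roots give three half-branches by \eqref{mult}. Suppose that $\xi_0$ is a triple root and that $\mu\ne0$. Then $\rho_e(\xi_0)=3$, and by (R) the function $h$ has alternating signs on the three half-branches of $f=f(\alpha)$. It also has opposite signs at $\xi=\xi_0\pm1$. So for large $r$ it changes sign three times between $\xi_0-1$ and $\xi_0+1$. The same argument applies to $e'$.

\smallskip\noindent
\emph{Case 2: $\gamma_e(\R)$ is not a line.} By Lemma~\ref{local} we may take $f_e=\xi^3-3\xi$, and $g_e'(-1)\le0\le g_e'(1)$. So $g_e$ is a convex quadratic with vertex $\xi^*\in[-1,1]$, and $f_e''g_e'>0$ at one critical point at least. If $E$ were odd, the corresponding product for $e'$ would be negative, contradicting $\sigma_{e'}=1$. Hence $\gamma_{e'}=\gamma_e$.

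Let $c=f_e(-2\xi^*)$. The other two roots of $f_e=c$ are real and have sum $2\xi^*$, so $g_e$ takes the same value $c'$ at both. Put $\alpha=(c,c')$. The half-branches at these two roots have sign $-1$. If $-2\xi^*$ lies strictly between them, its half-branch is terminal with limit less than $c'$. If it lies strictly outside, its half-branch is initial with limit greater than $c'$. So all the signs are $-1$.

If $|\xi^*|<1$, each of the two ends has $\sigma=1$ and contains three half-branches of $f=c$. If $|\xi^*|=1$, each has $\sigma=\rho(\xi^*)-1\geq-1$ and contains $\rho(\xi^*)+1$ of them. In both situations $\sigma_e+\sigma_{e'}\ge0$ and $W_E(\alpha)=-2$.
\end{proof}

\section{The main result and its proof}\label{mr}
\begin{theorem}\label{main}
Let $F=(p,q)$ be a counterexample with $\deg p\le\deg q\le10$. Then $(\deg p,\deg q)$ is $(8,10)$ or $(10,10)$.
\end{theorem}

Both components of a counterexample have degree at least $7$ by \cite{BFGO}. We therefore get the following.

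\begin{corollary}\label{cmain}
Every counterexample satisfies $\deg p+\deg q\ge18$ and $\deg p\cdot\deg q\ge77$. If $\deg p=7$, then $\deg q\ge11$. By Theorem~\ref{example}, all three bounds are attained.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the conclusion fails. We may assume that $JF>0$. By \cite{BFGO}, either $d\le9$, or $\deg q=10$ and $\deg p\in\{7,9\}$. In the second case let $p_+$, $q_+$ be the highest homogeneous parts. The form $J(p_+,q_+)$ has odd degree and does not change sign, so it vanishes. Then $p_+^{10}$ is proportional to $q_+^{\deg p}$. As the degrees are coprime, $q_+$ is a constant multiple of a power of a linear form. So (H) holds in both cases, and Section~\ref{euler} applies by Lemma~\ref{sizes}.

\smallskip\noindent
\underline{There are exactly two active pairs, and they are odd.}
Some point has two preimages, so Lemma~\ref{count} gives an active pair $E_1$. Let $\alpha_1$ be its point from Lemma~\ref{active}. Since $\#F^{-1}(\alpha_1)\ge0$, another pair $E_2$ has $W_{E_2}(\alpha_1)>0$. By Lemma~\ref{points}, $E_1$ and $E_2$ have different points at infinity. Hence $d\le9$ by (H). Now \eqref{mass} and Lemma~\ref{count} give
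$$
9\ \ge\ 1+\sum_{E=\{e,e'\}}\Big(\beta_EK_E+\frac{\sigma_e+\sigma_{e'}}2\Big).
$$
Every term of the sum is nonnegative, and the term of an active pair is at least $3\beta_E$. So $E_1$ and $E_2$ have $\beta=1$. By Lemma~\ref{sizes} they have $\theta\in\{4/3,2\}$, and hence they are odd. Each of their terms then equals $4$, so no other pair is active.

Let $\ell_i$ and $\alpha_i\in\ell_i$ be given by Lemma~\ref{active} for $E_i$. We have $W_{E_2}(\alpha_1)>0$, and in the same way $W_{E_1}(\alpha_2)>0$. So $\alpha_1\notin\ell_2$ and $\alpha_2\notin\ell_1$.

\smallskip\noindent
\underline{The preimage of the line through $\alpha_1$ and $\alpha_2$.}
Choose positively oriented affine coordinates $(h,k)$ on the target such that this line is $h=0$ and $k(\alpha_1)<k(\alpha_2)$. Orient the leaves of $h=0$ by increasing $k$. By Lemma~\ref{active}(ii), the curve $h=0$ has three half-branches in each of the four ends of $E_1$ and $E_2$. Call these twelve half-branches \emph{special}. Along those in $E_i$ the map $F$ tends to $\alpha_i$. They account for six of the at most nine intersections of the curve with the line at infinity. So there are at most six other half-branches. Consequently at least three leaves have both half-branches special.

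Such a leaf starts in $E_1$ and finishes in $E_2$, because $k$ increases strictly along it. The pairs are odd, so by (R) we may write $E_1=\{a,a'\}$ and $E_2=\{b,b'\}$ with the following patterns of initial (I) and terminal (T) half-branches:
$$
a:\ \mathrm{I\,T\,I},\qquad a':\ \mathrm{T\,I\,T},\qquad b:\ \mathrm{T\,I\,T},\qquad b':\ \mathrm{I\,T\,I}.
$$
There are only three initial half-branches in $E_1$ and three terminal ones in $E_2$. So exactly three leaves have both half-branches special, and they use all of these. The remaining six special half-branches are joined to six non-special ones. These form three real branches, each meeting the line at infinity with multiplicity one. In particular, the two halves of each of these branches have opposite directions.

Consider the half-branches on a large circle. Those of one end are consecutive. The ends of each pair have opposite directions, so the four ends occur in the cyclic order $a,b,a',b'$ or its reverse. Leaves do not cross. If both outer half-branches of $a$ were joined to $b$, then the middle half-branches of $a$ and $b$ would be joined to each other, by a leaf going from $E_2$ to $E_1$. This is impossible. So the three leaves go from $a$ to $b'$, from $a$ to $b$, and from $a'$ to $b$.

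These leaves cut the disc into four regions, one of which is adjacent to all three. That region contains four further special half-branches: the middle ones of $a$ and of $b$, one outer half-branch of $a'$, and one of $b'$. The non-special half-branches joined to them can only lie on the arc from $a'$ to $b'$. But the directions on this arc span an angle less than $\pi$. So it contains at most one half of each of the three non-special branches. This contradiction proves the theorem.
\end{proof}

\section{The example}\label{ex}
We use the polynomials
$$
t=xy-1,\qquad v=yt,\qquad n=(2x-y)t-2,\qquad m=n+1,
$$
of degrees $2$, $3$, $3$ and $3$. Since $v+n+2=2xt$, they satisfy
\begin{equation}\label{rel}
v^2=2t^2+2t^3-(n+2)v .
\end{equation}
We define $F=(p,q)$ by $p=(v-2t^2)\,n$ and
$$
\begin{aligned}
q={}&4ym^3-12t+t^2+3t^3+4t^4+3t^5-v\,(2+3t+14t^2+20t^3+8t^4)\\
&-n\,\big(46t+29t^2+68t^3+15t^4-v(35t+5t^2)\big)\\
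&+n^2\big(34t-24t^2+v(76t-2)\big)+30tn^3 .
\end{aligned}
$$
Clearly $\deg p=7$. Every term of $q$ has degree at most $11$, and $x^7y^4$ has coefficient $240$. So $\deg q=11$.

\begin{lemma}\label{table}
We have $\frac12JF=4y^2m^4+\sum_{j=0}^4n^j(C_j+vD_j)$, where
$$
\begin{aligned}
C_0&=6t^2+38t^3+216t^4+400t^5+612t^6+550t^7+176t^8,\\
D_0&=-2-58t-129t^2-239t^3-411t^4-356t^5-118t^6,\\
C_1&=-48t^2+30t^3-18t^4-156t^5-56t^6,\\
D_1&=11-28t-74t^2+38t^3+121t^4+44t^5,\\
C_2&=60t^2-330t^3+684t^4+486t^5,\qquad D_2=38+68t-207t^2-154t^3,\\
C_3&=226t^2-322t^3,\qquad D_3=35+38t-80t^2,\qquad C_4=150t^2,\qquad D_4=10 .
\end{aligned}
$$
\end{lemma}
\begin{proof}
Differentiation and \eqref{rel} give
$$
\begin{aligned}
\tfrac12J(p,y)&=my^2-2t^3+v(t-2-3n),\\
\tfrac12J(p,t)&=2t^3-t^2n-v(1+n+2t^2),\\
\tfrac12J(p,v)&=-4t^3-6t^4+v(2t+3t^2-2tn),\\
\tfrac12J(p,n)&=n(2t-3t^2+4tv+2tn).
\end{aligned}
$$
Apply the chain rule to $q$ as a polynomial in $y,t,v,n$, and reduce the result with $yt=v$ and \eqref{rel}.
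\end{proof}

We now write $JF$ as a sum of squares by the Gram matrix method \cite{CLR}. Consider the row vector
$$
Z=\big(ym^2,\ vm,\ t,\ t^2,\ tv,\ t^3,\ t^2v,\ t^4,\ tn^2,\ tnv,\ tn,\ t^2n\big)
$$
and the symmetric matrix
{\footnotesize\setlength{\arraycolsep}{3pt}
$$
G=\begin{pmatrix}
8&0&-10&-3&-25&40&-15&28&2&-8&-5&-6\\
0&42&-7&-18&39&-32&-4&-19&5&-24&-15&0\\
-10&-7&28&-2&37&-84&27&-51&-34&-24&-16&33\\
-3&-18&-2&128&-46&47&-15&-38&30&66&59&-64\\
-25&39&37&-46&196&-273&108&-170&-39&-12&-50&91\\
40&-32&-84&47&-273&660&-186&446&121&122&108&-164\\
-15&-4&27&-15&108&-186&104&-118&-32&3&-29&70\\
28&-19&-51&-38&-170&446&-118&352&54&44&34&-62\\
2&5&-34&30&-39&121&-32&54&300&136&242&-306\\
-8&-24&-24&66&-12&122&3&44&136&432&208&-147\\
-5&-15&-16&59&-50&108&-29&34&242&208&268&-242\\
-6&0&33&-64&91&-164&70&-62&-306&-147&-242&418
\end{pmatrix}.
$$}

\begin{lemma}\label{gram}
We have $JF=ZGZ^{T}$, and $G$ is positive definite.
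\end{lemma}
\begin{proof}
Expand $ZGZ^T$. The entry $G_{11}$ gives $8y^2m^4$. Since $G_{12}=0$, every other term containing the factor $y$ also contains the factor $t$. Reducing with $yt=v$ and \eqref{rel}, we obtain twice the coefficients listed in Lemma~\ref{table}. For instance, the coefficient of $t^2$ is $G_{33}+2G_{22}+4G_{15}=12$, and that of $v$ is $2G_{13}-2G_{22}-4G_{15}=-4$.

Gaussian elimination on $G$, without row exchanges, gives twelve rational pivots. Their integer parts are
$$
8,\ 42,\ 14,\ 113,\ 62,\ 225,\ 20,\ 6,\ 221,\ 258,\ 23,\ 27 .
$$
So $G$ is positive definite. To help in following the elimination, we record the triangular factor $L$ with $G=LL^T$, rounded to two decimals:
{\scriptsize\setlength{\arraycolsep}{2.5pt}
$$
\begin{pmatrix}
2.83\\
0&6.48\\
-3.54&-1.08&3.79\\
-1.06&-2.78&-2.31&10.67\\
-8.84&6.02&3.24&-2.92&7.92\\
14.14&-4.94&-10.39&2.28&-9.86&15.01\\
-5.30&-0.62&2.00&-1.66&6.76&-1.52&4.55\\
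9.90&-2.93&-5.06&-4.44&-7.76&11.49&1.19&2.52\\
0.71&0.77&-8.10&1.33&-0.92&1.24&-0.27&-2.73&14.89\\
-2.83&-3.70&-10.04&2.77&3.27&4.35&-1.11&-0.29&3.52&16.08\\
-1.77&-2.31&-6.54&3.34&-2.63&1.34&-0.30&-3.59&11.67&4.97&4.81\\
-2.12&0&6.74&-4.75&4.62&-0.51&1.18&4.90&-15.12&-1.81&6.29&5.22
\end{pmatrix}.
$$}
\end{proof}

\begin{theorem}\label{example}
The map $F=(p,q)$ has $\deg p=7$ and $\deg q=11$, satisfies $JF>0$ on $\R^2$, and is not injective.
\end{theorem}
\begin{proof}
The vector $Z$ never vanishes: where $t=0$ we have $y\ne0$ and $m=-1$. So $JF>0$ by Lemma~\ref{gram}.

At $(-1,0)$ we have $t=-1$ and $v=n=0$, so $F(-1,0)=(0,11)$. On the hyperbola $t=0$ we have $v=0$ and $n=-2$, so $F=(0,-4y)$ there. Hence $F(-4/11,-11/4)=(0,11)$ as well.
\end{proof}

\begin{remark}
As a numerical check, $JF$, the formula of Lemma~\ref{table} and $ZGZ^T$ all give $JF(1,2)=9192$ and $JF(-1,1)=783824$.
\end{remark}

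\begin{remark}
Along $y=x^{-1}+\xi x^{-7/4}$ the map tends to $(0,240\xi^4)$, and along $x=y^{-1}-y^{-2}+\xi y^{-7/3}$ it tends to $(1,4-4\xi^3)$. So the example uses an end of degree $4$, which Lemma~\ref{sizes} rules out under (H).
\end{remark}

\end{document}
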